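\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}

\title{An upper bound theorem for $(\le k)$-facets in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in general position in $\R^d$. A $k$-facet of $S$ is an oriented hyperplane spanned by $d$ points of $S$ that has exactly $k$ points on its negative side. A conjecture of Eckhoff, Linhart and Welzl asserts that, for $k\le (n-d-2)/2$, the number of $j$-facets with $j\le k$ is largest when $S$ lies on the moment curve.

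We prove this for $d=4$ and all $n$ and $k$. More generally, we prove the conjectured bound on the number of vertices of level at most $k$ in any simple arrangement of hemispheres in $\Sph^3$ or $\Sph^4$. The proof deletes one hemisphere at a time and controls each deletion by the rank of a bilinear form over a field of characteristic two.
\end{abstract}

\section{Introduction}

How many of the hyperplanes spanned by $n$ points in $\R^d$ can cut off at most $k$ of the points? For $k=0$ these hyperplanes support the facets of the convex hull, and the answer is McMullen's \emph{Upper Bound Theorem}~\cite{McMullen}: no set does better than $n$ points on the moment curve $t\mapsto(t,t^2,\dots,t^d)$. The same configuration is expected to be extremal for every $k$ below the halving level.

\paragraph{Levels and $k$-facets.}

The question is best stated for vectors. Let $V=\{v_1,\dots,v_n\}\subset\R^{d+1}$ be in \emph{general position}, meaning that any $d+1$ or fewer of the vectors are linearly independent. The vectors define an arrangement of $n$ hemispheres in $\Sph^d$. A \emph{vertex} of $V$ is a unit vector $z$ orthogonal to $d$ of the $v_i$, and its \emph{level} is the number of indices $i$ with $\langle v_i,z\rangle<0$. We write $s_k(V)$ for the number of vertices of level $k$, and
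\[ s_{\le k}(V)=s_0(V)+\dots+s_k(V). \]
If $v_i=(p_i,1)$ for points $p_i\in\R^d$, the vertices of level $k$ are the $k$-facets of the point set. For points on the moment curve these numbers are known~\cite{AW}; in particular
\begin{equation}\label{eq:cyclic}
s_j=2(j+1)(n-j-2)\ \text{ if } d=3,\qquad s_j=\frac n2\,(j+1)(n-j-3)\ \text{ if } d=4.
\end{equation}

\paragraph{Upper bounds for sublevels.}

Eckhoff~\cite{Eckhoff}, Linhart~\cite{Linhart} and Welzl~\cite{Welzl} conjectured, independently and in slightly different forms, that the moment curve maximizes $s_{\le k}(V)$ whenever $k\le(n-d-2)/2$. The general form of the conjecture makes the same claim for the faces of each dimension of the arrangement; see Streltsova and Wagner~\cite{SW}.

The random sampling argument of Clarkson and Shor~\cite{CS} gives the conjectured bound up to a factor depending on $d$, and Wagner~\cite{Wagner} reduced this factor to $4$. Few exact results are known. The case $d=2$ is due to Peck~\cite{Peck} and to Alon and Gy\H{o}ri~\cite{AG}. Linhart~\cite{Linhart} treated arrangements of halfspaces in $\R^d$ for $d\le4$. This amounts to counting only the vertices in one open hemisphere, and for general point sets it covers $k$ up to about $n/(d+1)$. Welzl~\cite{Welzl} proved the bound for point sets in $\R^3$ by reducing it to the Generalized Lower Bound Theorem for polytopes. His result does not cover vector configurations in $\R^4$ that are not contained in an open halfspace. Streltsova and Wagner~\cite{SW} settled the case $n=d+4$. The conjecture is also tied, through Gale duality, to crossing numbers of simplicial complexes; see Hubard, Ndiaye and Sol\'e-Pi~\cite{HNS} for a recent account.

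\paragraph{Results.}

We prove the conjectured bound on $s_{\le k}(V)$ for $d=3$ and $d=4$, for arbitrary vector configurations and in the whole range of $k$. This includes the $(\le k)$-facets of point sets in $\R^4$.

\begin{theorem}\label{th:main}
Let $V$ be a set of $n$ vectors in general position in $\R^{d+1}$, and let $k\ge0$ be an integer with $n\ge 2k+d+1$. Then
\begin{align*}
s_{\le k}(V)&\le \tfrac13\,(k+1)(k+2)(3n-2k-6) &&\text{if } d=3,\\
s_{\le k}(V)&\le \tfrac1{12}\,n(k+1)(k+2)(3n-2k-9) &&\text{if } d=4.
\end{align*}
\end{theorem}

Summing~\eqref{eq:cyclic} over $j\le k$ shows that the moment curve attains both bounds. The conjecture for edges in $\Sph^3$ and $\Sph^4$ follows at once (Section~\ref{sec:random}). We do not treat faces of dimension two or more, nor the dimensions $d\ge5$.

Theorem~\ref{th:main} is deduced from a \emph{lower} bound on the size of a single level. A \emph{simple arrangement} $\cA$ in $\R^d$ is a family of affine functions $h_i(x)=\langle u_i,x\rangle+c_i$ such that the set $U=\{u_1,\dots,u_n\}$ of \emph{normals} is in general position in $\R^d$ and no $d+1$ of the functions have a common zero. A vertex of $\cA$ is a common zero of $d$ of the functions, and its level is the number of functions that are negative there. Let $a_k(\cA)$ be the number of vertices of level exactly $k$.

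\begin{theorem}\label{th:level}
Let $\cA$ be a simple arrangement of $n\ge 2k+3$ functions in $\R^3$, with set of normals $U$. Then
\[ a_k(\cA)\ \ge\ s_{\le k}(U)-(k+1)(k+2). \]
\end{theorem}

Here $s_{\le k}(U)$ is the number of unbounded edges of $\cA$ of level at most $k$. For $k=0$ the theorem says that a simple polyhedron with $m$ unbounded edges has at least $m-2$ vertices.

To prove Theorem~\ref{th:level} we attach a bilinear form of rank one to each vertex of level $k$, in such a way that the sum depends only on $U$. Forms of this kind, built from polynomial evaluations and Vandermonde weights, drive the recent proofs by OpenAI of the Harary--Hill and Zarankiewicz conjectures~\cite{OAI1,OAI2}. We work in characteristic two, as do Schaefer and \v{S}tefankovi\v{c}~\cite{SS} in their version of those proofs. The only outside result that the proofs of the two theorems need is the GM-MDS theorem of coding theory (Lemma~\ref{lem:mds}). In particular we recover Welzl's theorem without the Generalized Lower Bound Theorem.

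\section{Deleting a vector}\label{sec:delete}

Let $V\subset\R^{d+1}$ be in general position, with $d\ge2$ and $n\ge d+1$, and let $v\in V$. We write $V/v$ for the orthogonal projection of $V\setminus\{v\}$ to $v^\perp\cong\R^d$, which is again in general position. We write $\cA(V,v)$ for the family of functions $z\mapsto\langle v_i,z\rangle$, $v_i\ne v$, on the affine space $\{z:\langle v,z\rangle=-1\}$. This is a simple arrangement of $n-1$ functions in $\R^d$ with set of normals $V/v$.

The following identity describes the effect of deleting $v$. For $k=0$ and point sets it is the identity that Devillers et al.~\cite[Section~3]{DGGMR} use to compare random polytopes with $n$ and $n-1$ points.

\begin{lemma}\label{lem:delete}
For every $k\ge0$,
\[ s_{\le k}(V)=s_{\le k}(V\setminus\{v\})+s_{\le k}(V/v)-a_k(\cA(V,v)). \]
\end{lemma}

\begin{proof}
The vertices of $V$ orthogonal to $v$ are the vertices of $V/v$, with the same levels. The other vertices of $V$ are the vertices of $V\setminus\{v\}$. When $v$ is inserted, such a vertex $z$ keeps its level if $\langle v,z\rangle>0$ and gains one level otherwise. So $z$ ceases to be counted exactly when it has level $k$ in $V\setminus\{v\}$ and $\langle v,z\rangle<0$. Up to positive scaling, these are the vertices of level $k$ of $\cA(V,v)$.
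\end{proof}

The levels of two antipodal vertices add up to $n-d$. If $n=2k+d+1$, exactly one of them is at most $k$, and therefore
\begin{equation}\label{eq:half}
s_{\le k}(V)=\binom nd\qquad\text{for } n=2k+d+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:level}]
Let $d=3$. We fix $k$ and use induction on $n$. For $n=2k+4$ the claimed bound equals $\binom{2k+4}{3}$, so it holds by~\eqref{eq:half}. For larger $n$, pick any $v\in V$. Lemma~\ref{lem:delete} and Theorem~\ref{th:level}, applied to $\cA(V,v)$, give
\[ s_{\le k}(V)\le s_{\le k}(V\setminus\{v\})+(k+1)(k+2). \]
The claimed bound grows by exactly $(k+1)(k+2)$ from $n-1$ to $n$, which completes the induction.

Now let $d=4$. Each vertex of $V$ is orthogonal to four of the vectors, so
\[ 4\,s_{\le k}(V)=\sum_{v\in V}s_{\le k}(V/v). \]
Each $V/v$ consists of $n-1\ge2k+4$ vectors in $\R^4$, and the case $d=3$ gives the result.
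\end{proof}

The next three sections prove Theorem~\ref{th:level}.

\section{A weighted count of vertices}\label{sec:weights}

We give each index $i$ an indeterminate $t_i$, and we let $\F$ be the field of rational functions in these indeterminates over the field with two elements. All linear algebra from now on is over $\F$. Let $E_m$ be the space of polynomials in $\F[\tau]$ of degree at most $m$. For a set $I$ of indices put
\[ g_I(\tau)=\prod_{i\in I}(\tau+t_i),\qquad w_I=\prod_{i,j\in I,\ i<j}(t_i+t_j). \]
Note that $w_I\neq0$, and that $g_I(t_j)=0$ if and only if $j\in I$.

Let $\cA$ be a simple arrangement of $n$ functions in $\R^d$. Fix $k$ with $0\le k\le n-d$ and put $\ell=n-d-k$. For a vertex $x$, let $N(x)$, $Z(x)$ and $P(x)$ be the sets of indices $i$ for which $h_i(x)$ is negative, zero and positive, respectively. If $x$ has level $k$, these sets have sizes $k$, $d$ and $\ell$. For a polynomial function $\Phi:E_k\times E_\ell\to\F$ that is homogeneous of degree $d-1$ in each of its two arguments, we define
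\begin{equation}\label{eq:Lambda}
\Lambda(\Phi)=\sum_{x\text{ of level }k} w_{Z(x)}\,\Phi\bigl(g_{N(x)},g_{P(x)}\bigr).
\end{equation}

\begin{lemma}\label{lem:invariance}
The value $\Lambda(\Phi)$ depends on the normals $u_i$ of $\cA$ but not on the constants $c_i$.
\end{lemma}

\begin{proof}
Fix the normals. For each set $B$ of $d+1$ indices there is a linear dependency $\sum_{i\in B}\lambda_iu_i=0$, with all $\lambda_i\ne0$. The function $\sum_{i\in B}\lambda_ih_i$ is then the constant $\delta_B=\sum_{i\in B}\lambda_ic_i$. For $i\in B$, let $x_i$ be the common zero of the functions indexed by $B\setminus\{i\}$. We have
\begin{equation}\label{eq:sign}
h_i(x_i)=\delta_B/\lambda_i .
\end{equation}
So the arrangement is simple if and only if no $\delta_B$ vanishes, and the signs of the $\delta_B$ determine all the sets $N(x)$ and $P(x)$.

The equations $\delta_B=0$ define distinct hyperplanes in the space of constants $(c_1,\dots,c_n)$. It is thus enough to show that $\Lambda(\Phi)$ is unchanged when a single $\delta_B$ changes sign. At the moment of the change the points $x_i$, $i\in B$, coincide, and no function with index outside $B$ vanishes there. Let $N_0$ and $P_0$ be the sets of indices of the functions that are negative and positive at that point. By~\eqref{eq:sign}, each pair $(N(x_i),P(x_i))$ equals $(N_0,P_0\cup\{i\})$ on one side of the change and $(N_0\cup\{i\},P_0)$ on the other. No other vertex is affected.

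If $|N_0|\notin\{k-1,k\}$, no $x_i$ has level $k$ on either side. Otherwise each $x_i$ has level $k$ on exactly one side. As the characteristic is two, $\Lambda(\Phi)$ then changes by
\[ \sum_{i\in B}w_{B\setminus\{i\}}\,p(t_i),\qquad\text{where}\quad
p(t)=\begin{cases}\Phi\bigl(g_{N_0},(\tau+t)g_{P_0}\bigr)&\text{if }|N_0|=k,\\[2pt] \Phi\bigl((\tau+t)g_{N_0},g_{P_0}\bigr)&\text{if }|N_0|=k-1.\end{cases} \]
This sum is the determinant of the matrix with rows $(1,t_i,\dots,t_i^{d-1},p(t_i))$, $i\in B$, expanded along its last column. It vanishes because $p\in\F[t]$ has degree at most $d-1$.
\end{proof}

\section{Arrangements in the plane}\label{sec:plane}

We will use the following form of the GM-MDS theorem, which holds in every characteristic.

\begin{lemma}[Lovett~\cite{Lovett}; Yildiz, Hassibi~\cite{YH}]\label{lem:mds}
Let $I_1,\dots,I_r$ be sets of indices, each of size $m$, such that
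\[ |J|+\Bigl|\bigcap_{j\in J}I_j\Bigr|\le m+1\qquad\text{for every nonempty }J\subseteq\{1,\dots,r\}. \]
Then $g_{I_1},\dots,g_{I_r}$ are linearly independent over $\F$.
\end{lemma}

The theorem is often stated for $r=m+1$. The case $r<m+1$ follows by adding pairwise disjoint sets of new indices.

\begin{lemma}\label{lem:plane}
Let $\cA$ be a simple arrangement of $n\ge2k+2$ functions in $\R^2$, with set of normals $U$. The polynomials $g_{N(x)}$, where $x$ runs over the vertices of level $k$, span a space of dimension at least $\frac12 s_{\le k}(U)$.
\end{lemma}

\begin{proof}
Here $\ell=n-2-k\ge k$. The dimension of the span is at least the rank of the tensor
\[ M=\sum_{x\text{ of level }k}w_{Z(x)}\;g_{N(x)}\otimes g_{P(x)}\ \in\ E_k\otimes E_\ell . \]
By Lemma~\ref{lem:invariance}, applied to all bilinear $\Phi$, this tensor depends only on $U$. We show that its rank is $\frac12s_{\le k}(U)$.

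We may assume that the $u_i$ are unit vectors, numbered counterclockwise, with indices taken modulo $n$. Let $L$ be the set of those $i$ for which the counterclockwise arc from $u_i$ to $u_{i+k+1}$ is longer than $\pi$. Of the two vertices of $U$ orthogonal to $u_i$, one has level at most $k$ if and only if $i\in L$, and the other if and only if $i-k-1\in L$. Hence
\[ s_{\le k}(U)=2|L|. \]
We also have $|L|\le k+1$, by Katona's cycle argument~\cite{Katona}. Indeed, any two arcs longer than $\pi$ overlap. So if $i\in L$, every other element of $L$ belongs to one of the $k$ pairs $\{i+j-k-1,\,i+j\}$ with $1\le j\le k$. The two arcs of such a pair have disjoint interiors because $n\ge2k+2$, so $L$ contains at most one element of each pair.

To compute $M$, choose all constants $c_i$ equal to $1$. The common zero $x$ of $h_p$ and $h_q$ then has $h_i(x)<0$ exactly when $u_i$ lies strictly inside the shorter arc between $u_p$ and $u_q$. This arrangement is simple, since no three points of a circle are collinear. Put
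\[ N_i=\{i+1,\dots,i+k\},\qquad P_i=\{i+k+2,\dots,i+n-1\},\qquad M_i=(t_i+t_{i+k+1})\;g_{N_i}\otimes g_{P_i}. \]
Then $M=\sum_{i\notin L}M_i$. Identify $g\otimes h$ with the polynomial $g(\sigma)h(\tau)$, and let
\[ G_i=g_{\{i\}\cup N_i}(\sigma)\,g_{\{i+k+1\}\cup P_i}(\tau). \]
The identity $(\sigma+a)(\tau+b)+(\sigma+b)(\tau+a)=(a+b)(\sigma+\tau)$ gives $G_i+G_{i+1}=(\sigma+\tau)M_i$. Summing over all $i$ modulo $n$, we get $\sum_iM_i=0$, and so
\begin{equation}\label{eq:M}
M=\sum_{i\in L}M_i .
\end{equation}

Finally, let $m\in\{k,\ell\}$ and consider $j$ cyclic intervals of length $m$ with distinct starting points, where $1\le j\le k+1$. We claim that they have at most $m+1-j$ common elements. This is clear if they have none, since $j\le m+1$. If they have one, cut the cycle there. Their complements become $j$ distinct intervals of length $n-m$ in a path, and cover at least $n-m+j-1$ elements, as claimed. Lemma~\ref{lem:mds} now shows that the $g_{N_i}$, $i\in L$, are linearly independent, and so are the $g_{P_i}$, $i\in L$. By~\eqref{eq:M}, the rank of $M$ is $|L|$.
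\end{proof}

\section{Arrangements in space}\label{sec:space}

Let $U$ be a set of $n\ge2k+3$ vectors in general position in $\R^3$, so that $\ell=n-3-k\ge k$. Let $\cB_{k,\ell}$ be the space of bilinear maps $f:E_k\times E_\ell\to\F$, which has dimension $(k+1)(\ell+1)$. The pointwise product of two such maps has degree two in each argument. We can therefore define a symmetric bilinear form on $\cB_{k,\ell}$ by
\begin{equation}\label{eq:form}
Q_U(f,f')=\Lambda(ff')=\sum_{x\text{ of level }k}w_{Z(x)}\,f(x)\,f'(x).
\end{equation}
Here $f(x)$ stands for $f(g_{N(x)},g_{P(x)})$, and the sum is taken in any simple arrangement $\cA$ with normals $U$. By Lemma~\ref{lem:invariance} the choice of $\cA$ does not matter. Each term of the sum is a form of rank one, so every such $\cA$ satisfies
\begin{equation}\label{eq:rankbound}
a_k(\cA)\ge\rank Q_U .
\end{equation}
We bound this rank by induction on $n$.

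\paragraph{The middle level.}

The induction starts at $n=2k+3$, where $\ell=k$. The argument below relies on the fact that derivations annihilate squares in characteristic two, a device due in this area to Papadakis and Petrotou~\cite{PP}. It is modelled on the ``local detector'' of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}, which treats a related form attached to a tournament.

\begin{lemma}\label{lem:middle}
If $n=2k+3$, then $Q_U$ is nondegenerate, that is, $\rank Q_U=(k+1)^2$.
\end{lemma}

\begin{proof}
For a function $\Phi$ on $E_k\times E_k$ write $\Phi^*(g,h)=\Phi(h,g)$. Replacing every constant $c_i$ by $-c_i$ replaces each vertex $x$ by $-x$ and exchanges $N(x)$ with $P(x)$. As $\ell=k$, the vertices of level $k$ remain of level $k$. Lemma~\ref{lem:invariance} thus gives
\begin{equation}\label{eq:swap}
\Lambda(\Phi+\Phi^*)=0
\end{equation}
for every $\Phi$ of degree two in each argument. In particular, the radical of $Q_U$ is stable under $f\mapsto f^*$.

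For indices $p,q$, define $e_{pq}\in\cB_{k,k}$ by $e_{pq}(g,h)=g(t_p)h(t_q)$, so that $e_{pq}^*=e_{qp}$. We first show that, for $p\ne q$,
\begin{equation}\label{eq:theta}
\Lambda(e_{pq}e_{qp})=\Lambda(e_{pp}e_{qq})=\theta_{pq},\qquad\text{where}\quad \theta_{pq}=(t_p+t_q)\prod_{m\ne p,q}(t_p+t_m)(t_q+t_m).
\end{equation}
At a vertex $x$, both products take the value $g_I(t_p)g_I(t_q)$ with $I=N(x)\cup P(x)$. This is zero unless $x$ lies on the line $h_p=h_q=0$. If $Z(x)=\{p,q,r\}$, multiplying by $w_{Z(x)}$ gives $\theta_{pq}$, whatever $r$ is. So it suffices to show that the line carries an odd number of vertices of level $k$. Each of the other $2k+1$ functions changes sign exactly once along the line. The number of negative ones is therefore at most $k$ at one end and at least $k+1$ at the other. It passes between $k$ and $k+1$ an odd number of times, and it does so precisely at the vertices of level $k$. This proves~\eqref{eq:theta}.

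Split the indices into a set $R$ of size $k+1$ and a set $R'$ of size $k+2$. The $e_{pq}$ with $p,q\in R$ form a basis of $\cB_{k,k}$. Call $f$ \emph{alternating} if
\[ f=e+e^*\qquad\text{for some}\qquad e=\sum_{p,q\in R,\ p<q}\gamma_{pq}\,e_{pq},\quad\gamma_{pq}\in\F . \]

\emph{Step 1: an alternating element $f$ of the radical is zero.} We have $0=\Lambda(fe)=\Lambda(e^2)+\Lambda(ee^*)$. When $ee^*$ is expanded, the mixed terms come in pairs $\Phi+\Phi^*$. By~\eqref{eq:swap} and~\eqref{eq:theta} we obtain
\begin{equation}\label{eq:squares}
\sum_{x\text{ of level }k}w_{Z(x)}\,e(x)^2=\sum_{p,q\in R,\ p<q}\gamma_{pq}^2\,\theta_{pq}.
\end{equation}
Let $\partial_i$ be the derivation $\partial/\partial t_i$ of $\F$. Take distinct $i,j\in R'$ and apply $\partial_i\partial_j$ to~\eqref{eq:squares}. Squares behave as constants, and
\[ w_{\{a,b,c\}}=t_a(t_b+t_c)^2+t_b(t_a+t_c)^2+t_c(t_a+t_b)^2 , \]
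so the left-hand side becomes zero. On the right-hand side,
\[ \partial_i\partial_j\theta_{pq}=(t_p+t_q)^3\prod_{m\ne p,q,i,j}g_{\{p,q\}}(t_m). \]
We thus have
\begin{equation}\label{eq:relation}
\sum_{p,q\in R,\ p<q}\beta_{pq}\,\Psi_{ij}\bigl(g_{\{p,q\}}\bigr)=0,
\end{equation}
where
\[ \beta_{pq}=\gamma_{pq}^2\,(t_p+t_q)^3\prod_{m\in R\setminus\{p,q\}}g_{\{p,q\}}(t_m),\qquad \Psi_{ij}(g)=\prod_{m\in R'\setminus\{i,j\}}g(t_m). \]
The $\Psi_{ij}$ are $\binom{k+2}2$ homogeneous polynomials of degree $k$ on the three-dimensional space $E_2$. They are linearly independent, because for a pair $\{i',j'\}\subseteq R'$ the value $\Psi_{ij}(g_{\{i',j'\}})$ is nonzero exactly when $\{i',j'\}=\{i,j\}$. So they form a basis of all homogeneous polynomials of degree $k$ on $E_2$, and~\eqref{eq:relation} remains true with any such polynomial $\Psi$ in place of $\Psi_{ij}$. Given $p<q$ in $R$, take
\[ \Psi(g)=g(t_i)\prod_{m\in R\setminus\{p,q\}}g(t_m)\qquad\text{for some } i\in R'. \]
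Among the polynomials $g_{\{p',q'\}}$ with $p'<q'$ in $R$, this $\Psi$ is nonzero only at $g_{\{p,q\}}$. Hence $\beta_{pq}=0$. So all $\gamma_{pq}$ vanish, and $f=0$.

\emph{Step 2: every element $f$ of the radical is zero.} The element $f+f^*$ is alternating and lies in the radical, so $f=f^*$ by Step 1. We can then write
\[ f=\sum_{p\in R}\alpha_p\,e_{pp}+(e+e^*), \]
with $e+e^*$ alternating. Let $q\in R'$. By~\eqref{eq:swap} we have $\Lambda((e+e^*)e_{qq})=0$. With $D_p=\prod_{m\ne p}(t_p+t_m)$, equation~\eqref{eq:theta} then gives
\[ 0=\Lambda(f\,e_{qq})=\sum_{p\in R}\alpha_p\,\theta_{pq}=D_q\sum_{p\in R}\frac{\alpha_pD_p}{t_q+t_p}. \]
The rational function $\sum_{p\in R}\alpha_pD_p/(\tau+t_p)$ has a numerator of degree at most $k$, and it vanishes at the $k+2$ points $t_q$, $q\in R'$. It is therefore zero, and all $\alpha_p$ vanish. So $f$ is alternating, and $f=0$ by Step 1.
\end{proof}

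\paragraph{Lower levels.}

Adding $\nu$ forms of rank one to a given form can lower its rank by as much as $\nu$. The next lemma shows that the loss is smaller when the added forms do not vanish on the radical.

\begin{lemma}\label{lem:border}
Let $Q'$ be a symmetric bilinear form on a finite-dimensional $\F$-vector space $E$, and let $Y$ be a subspace of its radical. Let $\varepsilon_1,\dots,\varepsilon_\nu$ be linear forms on $E$ whose restrictions to $Y$ span a space of dimension $\rho$, and let $\omega_1,\dots,\omega_\nu\in\F$ be nonzero. Then the form
\[ Q(f,f')=Q'(f,f')+\sum_{j=1}^\nu\omega_j\,\varepsilon_j(f)\,\varepsilon_j(f') \]
satisfies $\rank Q\ge\rank Q'+2\rho-\nu$.
\end{lemma}

\begin{proof}
On $E\oplus\F^\nu$ consider the form
\begin{align*}
\widetilde Q\bigl((f,b),(f',b')\bigr)&=Q(f,f')+\sum_j\omega_j\bigl(b_j+\varepsilon_j(f)\bigr)\bigl(b'_j+\varepsilon_j(f')\bigr)\\
&=Q'(f,f')+\sum_j\omega_j\bigl(b_jb'_j+b_j\varepsilon_j(f')+\varepsilon_j(f)b'_j\bigr).
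\end{align*}
The first expression shows that $\rank\widetilde Q=\rank Q+\nu$. Now write $E=Y\oplus E'$. Order the rows of the matrix of $\widetilde Q$ as $Y,E',\F^\nu$ and its columns as $\F^\nu,E',Y$. By the second expression, this matrix is
\[ \begin{pmatrix}C&0&0\\ \ast&Q'|_{E'}&0\\ \ast&\ast&C^{\mathsf T}\end{pmatrix}, \]
where $C$ has rank $\rho$ and $Q'|_{E'}$ has the same rank as $Q'$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence $\rank\widetilde Q\ge\rank Q'+2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:level}]
By~\eqref{eq:rankbound}, it suffices to prove that
\begin{equation}\label{eq:goal}
\rank Q_U\ \ge\ s_{\le k}(U)-(k+1)(k+2)
\end{equation}
for every set $U$ of $n\ge2k+3$ vectors in general position in $\R^3$. We fix $k$ and use induction on $n$. For $n=2k+3$, equation~\eqref{eq:half} gives $s_{\le k}(U)=(2k+3)(k+1)$. The right-hand side of~\eqref{eq:goal} is then $(k+1)^2$, and Lemma~\ref{lem:middle} applies.

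Let $n\ge2k+4$, and put $U'=U\setminus\{u_n\}$. Choose constants $c_1,\dots,c_{n-1}$ that define a simple arrangement $\cA'$ with normals $U'$. We extend it to an arrangement $\cA$ with normals $U$ by taking $c_n>0$ very large. Then $h_n$ is positive at every vertex of $\cA'$, so $\cA$ is simple. Its vertices of level $k$ are of two kinds.

The vertices off the plane $h_n=0$ are the vertices of level $k$ of $\cA'$, with the index $n$ added to $P(x)$. Their contribution to~\eqref{eq:form} is
\[ Q'(f,f')=Q_{U'}(\bar f,\bar f'),\qquad\text{where}\quad\bar f(g,h)=f\bigl(g,(\tau+t_n)h\bigr). \]
The map $f\mapsto\bar f$ from $\cB_{k,\ell}$ to $\cB_{k,\ell-1}$ is surjective, so $\rank Q'=\rank Q_{U'}$.

On the plane $h_n=0$ write $x=c_ny$, so that $\langle u_n,y\rangle=-1$ and $h_i(x)/c_n=\langle u_i,y\rangle+c_i/c_n$. For large $c_n$ this is a small perturbation of the simple planar arrangement $\cA''=\cA(U,u_n)$. So the vertices of $\cA$ on this plane correspond to the vertices of $\cA''$, with the same sets $N(x)$ and $P(x)$. Thus $Q_U$ is obtained from $Q'$ by adding $\nu=a_k(\cA'')$ forms of rank one, given by the evaluations $f\mapsto f(x)$ at these vertices.

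Let $Y\subseteq\cB_{k,\ell}$ consist of the maps $f(g,h)=\varphi(g)\,h(t_n)$, where $\varphi$ is a linear form on $E_k$. Such a map has $\bar f=0$, so $Y$ lies in the radical of $Q'$. At a vertex $x$ on the plane $h_n=0$ we have $f(x)=\varphi(g_{N(x)})\,g_{P(x)}(t_n)$, and the last factor is nonzero because $n\notin P(x)$. So the $\nu$ evaluations, restricted to $Y$, span a space of the same dimension $\rho$ as the corresponding polynomials $g_{N(x)}$. The arrangement $\cA''$ has $n-1\ge2k+2$ functions and normals $U/u_n$, so Lemma~\ref{lem:plane} gives $2\rho\ge s_{\le k}(U/u_n)$.

Lemma~\ref{lem:border}, followed by Lemma~\ref{lem:delete} with $d=2$, now yields
\[ \rank Q_U-\rank Q_{U'}\ \ge\ s_{\le k}(U/u_n)-a_k\bigl(\cA(U,u_n)\bigr)\ =\ s_{\le k}(U)-s_{\le k}(U'). \]
Adding~\eqref{eq:goal} for $U'$ gives~\eqref{eq:goal} for $U$.
\end{proof}

\section{Edges and random hyperplanes}\label{sec:random}

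In a simple arrangement of hemispheres in $\Sph^d$, a vertex of level $j$ is incident to $d$ edges of level $j$ and to $d$ edges of level $j+1$. The number of edges of level at most $k$ is therefore $\frac d2\bigl(s_{\le k}+s_{\le k-1}\bigr)$, with $s_{\le-1}=0$. For $d=3$ and $d=4$, Theorem~\ref{th:main} shows that the moment curve maximizes this number as well.

Applied to random samples, Theorem~\ref{th:main} bounds the probability that a random hyperplane splits a distribution unevenly.

\begin{corollary}
Let $\mu$ be a probability measure on $\R^4$ that vanishes on every hyperplane. Draw four independent points from $\mu$, and let $Y$ be the smaller of the measures of the two sides of the hyperplane that they span. Then
\[ \Pr[Y\le y]\le 6y^2-4y^3\qquad\text{for }0\le y\le\tfrac12 . \]
\end{corollary}

\begin{proof}
The case $y=\frac12$ is trivial. Otherwise fix $y'$ with $y<y'<\frac12$ and put $k=\lfloor y'n\rfloor$, so that $n\ge2k+5$ for large $n$. A sample of $n$ independent points from $\mu$ is almost surely in general position. Let $p_n$ be the probability that the hyperplane through the first four points has at most $k$ of the others on one of its sides. Then $E[s_{\le k}]=\binom n4p_n$, and Theorem~\ref{th:main} gives $\limsup p_n\le6y'^2-4y'^3$. By the law of large numbers, $\liminf p_n\ge\Pr[Y\le y]$. It remains to let $y'$ tend to $y$.
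\end{proof}

By~\eqref{eq:cyclic}, the same computation gives equality for every atomless distribution on the moment curve.

\end{document}
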